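# An aspect-ratio-independent bound for connectedness percolation in random sequential adsorption packings of elongated particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connectedness percolation of core–shell discorectangles in two-dimensional off-lattice random sequential adsorption (RSA) packings is treated rigorously. For every order parameter $S>0$ and every aspect ratio $\varepsilon$, the critical shell thickness at jamming is proved to be less than $1/S$ particle widths, both along and across the alignment direction. With shells of this thickness, percolation occurs strictly before jamming, and all particles of the jammed packing form a single cluster. For complete alignment and $\varepsilon\geqslant4$, one particle width is the exact threshold for the latter property. For completely aligned jammed packings with contact-dominated resistance, the conductivity ratio $\sigma_x/\sigma_y$ is shown to be of order $\varepsilon^2$. The isotropic case, $S=0$, is not covered.

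## I. Introduction

Random sequential adsorption (RSA) is a standard model for films formed by irreversible deposition [1]. Particles arrive at random and are kept if they overlap none of those already present, until the jamming coverage $\varphi_{\rm j}$ is reached. Elongated particles that are not perfectly aligned leave large holes. For unoriented particles, simulations and scaling arguments indicate that $\varphi_{\rm j}$ vanishes as the aspect ratio $\varepsilon$ grows [2].

Hard cores in such a film do not touch, so conduction requires penetrable shells. Lebovka *et al.* [3,4] simulated core–shell discorectangles with $\varepsilon\leqslant100$ at different values of the order parameter $S$. For aligned particles, the critical shell thickness increased with $\varepsilon$. For thin shells, the curves of critical coverage versus $\varepsilon$ ended on reaching $\varphi_{\rm j}$. The conductivity was larger along the alignment direction than across it. Later simulations treated slits [5] and two-stage deposition [6]. These data cannot decide whether a shell of fixed thickness connects arbitrarily long particles.

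On the square lattice, Kondrat, Koza, and Brzeski proved that every cluster in a jammed configuration of $k$-mers percolates [7], and the result extends to periodic boundaries [8]. These proofs use the lattice structure. Off the lattice, the only general estimate known to me is elementary: each point of a jammed packing is within half a particle length of a core, so a shell as thick as the particle is *long* suffices.

Here it is proved that, for any $S>0$, a shell proportional to the particle *width* suffices. Section II defines the model. Section III contains the results on connectivity and conductivity, and Sec. IV concludes. The main probabilistic estimate is proved in the Appendices.

## II. Model

The particle width is the unit of length, so each core is a closed discorectangle of length $l=\varepsilon\geqslant1$. Deposition attempts (*arrivals*) form a Poisson process of unit rate per unit area on the infinite plane. Their angles with the $x$ axis are uniform on $[-\theta_{\rm m},\theta_{\rm m}]$, where $\theta_{\rm m}<\pi/2$. The preassigned order parameter and the relevant shell thickness are

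$$
S=\frac{\sin2\theta_{\rm m}}{2\theta_{\rm m}},\qquad \delta_*=\frac1{\cos\theta_{\rm m}}\leqslant\frac1S. \tag{1}
$$

An arrival is accepted if it overlaps no core accepted earlier. The expected number of chains of $k$ successively overlapping arrivals, with monotone times below $t$ and starting in a given bounded region, is at most $(Ct)^k/k!$. The acceptance rule therefore has a unique solution (cf. [9]). The packing at time $t$ is $\mathcal P_t$, and its coverage is $\varphi(t)<\varphi_{\rm j}$.

Almost surely, the jammed packing $\mathcal P=\mathcal P_\infty$ is *saturated*: every translate of a core meets some core. Otherwise an open set of positions would stay free forever, although it receives arrivals. Also almost surely, the left and right ends of all cores have distinct abscissae.

As in Ref. [4], two particles are connected if their cores are at distance at most $\delta$, and $\delta$ is called the shell thickness. The threshold $\delta_{{\rm c},x}$ is the infimum of those $\delta$ for which a cluster of $\mathcal P$ spans an $L\times L$ square along $x$ with probability tending to 1. At fixed $\delta$, the corresponding infimum of coverages is $\varphi_{{\rm c},x}$. The thresholds along $y$ are defined likewise.

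For the electrical problem, the cores are equipotential and the substrate is insulating. A connected pair has conductance

$$
g=\sigma_{\rm s}D/\delta, \tag{2}
$$

where $D$ is the diameter of the intersection of the $\delta/2$-neighborhoods of the two cores. This follows the t-model of Ref. [4], with the core resistance neglected and the effective gap replaced by $\delta$. The conductances between opposite sides of the square are $\sigma_x$ and $\sigma_y$.

Below, $|\cdot|$ is the maximum norm and $Q_n=[-n,n]^2$. The positive constants $c$ and $C$ may depend on $\varepsilon$ and $S$, unless stated otherwise.

Consider a random set of occupied sites of $\mathbb Z^2$ with a fixed finite range of dependence. If the occupation probability is close enough to 1, this set dominates independent percolation of density close to 1 [10]. Two standard facts then hold.

* **(P1)** A given site belongs to a cluster of vacant sites (joined by edges or corners) of diameter at least $m$ with probability at most $e^{-cm}$.
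* **(P2)** An $m_1\times m_2$ rectangle is crossed along its first side by at least $cm_2$ disjoint occupied paths, with probability at least $1-Cm_1e^{-cm_2}$ (Theorem 11.1 of Ref. [11]).

## III. Results and Discussion

### A. Connectivity

**Theorem 1.** *Let $S>0$ and $\varepsilon\geqslant1$.*

*(a) For $\delta\geqslant\delta_*$, all particles of $\mathcal P$ almost surely form a single cluster.*

*(b) There exist $t<\infty$ and $\delta'<\delta_*$ such that $\mathcal P_t$, with shell thickness $\delta'$, spans an $L\times L$ square in both directions with probability at least $1-Ce^{-cL}$. Hence*

$$
\max(\delta_{{\rm c},x},\delta_{{\rm c},y})<\frac1{\cos\theta_{\rm m}}\leqslant\frac1S, \tag{3}
$$

*and $\max(\varphi_{{\rm c},x},\varphi_{{\rm c},y})<\varphi_{\rm j}$ whenever $\delta\geqslant\delta_*$.*

*(c) If $S=1$, $\varepsilon\geqslant4$, and $\delta<1$, isolated particles have positive density in $\mathcal P$. Thus (a) is sharp in this case.*

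In particular, the termination of the curves $\varphi_{\rm c}(\varepsilon)$ seen in Ref. [4] cannot occur at any aspect ratio once $\delta\geqslant1/S$.

The proof starts with two geometric facts. Let $(x_A,y_A)$ be the center of a core $A$, and let $I(A)$ be its projection on the $x$ axis. Write $A\prec B$ if some vertical line meets both cores, with $A$ below $B$. For disjoint convex sets, this does not depend on the line. Write $A\leqslant B$ if $A=B$ or $A\prec\dots\prec B$. The first statement of the next lemma is classical [12].

**Lemma 1.** *The relation $\prec$ has no cycles. If $A\leqslant B$, then*

$$
y_B\geqslant y_A-2l\,(|x_B-x_A|+3l). \tag{4}
$$

*Proof.* In a shortest cycle, take the core whose right end is leftmost. The vertical line through this end meets both its neighbors in the cycle. That core can therefore be omitted, a contradiction.

Now take a shortest chain $A=A_0\prec\dots\prec A_k=B$, with projections $I_j$. Nonconsecutive projections are disjoint, since otherwise there would be a shortcut or a cycle. Suppose that $I_j$ contains the leftmost point of their union and $2\leqslant j\leqslant k-2$. The left one of $I_{j\pm1}$ then lies inside $I_j$, so one of $I_{j\pm2}$ meets $I_j$, which is impossible. The same applies to the rightmost point.

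The union thus has length at most $|x_B-x_A|+3l$. It is covered at most twice by intervals of length at least 1, so $k\leqslant2(|x_B-x_A|+3l)$. Each step lowers the center by at most $l$. ∎

A *link* of $A$ is a vertical gap of length at most $\delta_*$ between $A$ and the next core above it. Let $X(A)\subset I(A)$ be the closed set of abscissae of these links. A packing is *linked* if $X(A)\ne\emptyset$ for all its particles.

**Lemma 2.** *Every saturated packing with orientations in $[-\theta_{\rm m},\theta_{\rm m}]$ is linked. For $\delta\geqslant\delta_*$, all its clusters are infinite.*

*Proof.* Vertical chords of $A$ have length at most $\delta_*$. For $h>\delta_*$, the copy of $A$ raised by $h$ misses $A$, so it meets another core. That core lies above $A$, with a gap of at most $h$. Letting $h\downarrow\delta_*$ gives a link. By Lemma 1, a path that follows links upward never returns to a particle. ∎

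Lemma 2 is an off-lattice counterpart of the theorem of Ref. [7]. With periodic boundaries, it shows that every cluster wraps around the system in every jammed sample. It does not imply Theorem 1. For example, vertical columns of horizontal particles, separated by gaps of order $l$, form a saturated packing that does not conduct along $x$. Long channels of this kind must be excluded by using the randomness of RSA.

### B. Channels between the clusters

Consider a linked packing. A point outside the cores is *open* if the maximal core-free vertical segment through it is longer than $\delta_*$. A *ledge* of $A$ is the part of its upper boundary over one component of $I(A)\setminus X(A)$. The first core below an open point is met in a ledge, called the *floor* of that point.

A ledge *drains* if it contains an end of $A$. It cannot contain both ends, because $X(A)\neq\emptyset$. The points just beyond a draining end are open. Their floor, if it exists, is the *successor* of the ledge.

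When a point moves along a generic polygonal path of open points, its floor changes only as it passes over the end of a core. Hence

$$
\text{each change of floor is a step to a successor or to a predecessor.} \tag{5}
$$

A *drop* starts on a ledge and follows successors until it stops on a ledge that does not drain. It traces a curve of open points, rolling just above each ledge and falling vertically just beyond its end. By Lemma 1, it never visits a particle twice.

**Proposition 1.** *The probability that a drop in $\mathcal P$ starts on a particle centered in $[0,1/2]^2$ and reaches a particle centered outside $Q_n$ is at most $Ce^{-c\sqrt n}$.*

The proof is given in Appendices A–C. It is guided by the result of Benjamini, Häggström, and Schramm [13] that sparse independent bonds make an everywhere percolating subgraph of $\mathbb Z^2$ connected and supercritical. A jammed packing has no independent bonds to add. They are replaced by a local rearrangement of the arrivals that traps the drop.

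**Proposition 2.** *The probability that a path of open points of $\mathcal P$ joins $Q_1$ to the boundary of $Q_n$ is at most $Ce^{-c\sqrt n}$.*

*Proof.* Except with probability $Ce^{-cn}$, every vertical segment of length $n/10$ in $Q_{2n}$ meets a core (Appendix A). Each ledge has at most one successor. Therefore, by (5) and induction along the path, the drops from the floors of its two endpoints reach a common ledge. These floors are at least $0.8n-C$ apart, so for large $n$ one of the drops travels a distance $n/3$. Now sum Proposition 1 over $O(n^2)$ starting squares. ∎

*Proof of Theorem 1.* Call a closed chain of connected particles in $Q_{2n}\setminus Q_n$ that winds around $Q_n$ a *ring*. The points that are not open are exactly those of the cores and the links. By Proposition 2 and planar duality, $\mathcal P$ contains a ring formed by links with probability tending to 1 as $n\to\infty$.

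(a) Almost surely there are rings at arbitrarily large $n$. Every cluster is infinite by Lemma 2, so any two clusters meet a common ring.

(b) Appendix A gives an event $H_n$, with $\Pr(H_n)\to1$, that depends only on the arrivals in $Q_{5n}$. On $H_n$, these arrivals determine all acceptances in $Q_{3n}$. Declare a site $v\in\mathbb Z^2$ occupied if the event "$H_n$ holds and there is a ring," translated by $nv$, occurs. The range of dependence of this field does not depend on $n$. Fix $n$ so that the occupation probability strictly exceeds the value needed for (P2).

A ring has finitely many particles, and almost surely no two are at distance exactly $\delta_*$. The strict inequality therefore persists for some $t<\infty$ and $\delta'<\delta_*$. Rings at adjacent sites intersect, since they enclose a common point and neither can enclose the other. Occupied paths thus give connected paths of particles, and (P2) proves the claim.

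(c) Two horizontal particles with offset $(x,y)$ overlap if $|x|\leqslant l-1$ and $|y|<1$. They can be connected only if $|x|\leqslant l+\delta$ and $|y|\leqslant1+\delta$. Choose $h\in(\delta,1)$. Place a particle at the origin and six guards at

$$
\bigl(\pm(l/2+1/4),\ \pm(1+h)\bigr),\qquad\bigl(\pm(l+2),\ 0\bigr).
$$

These cores are disjoint, and no guard is connected to the central particle.

For $l\geqslant4$, every position connected to the central particle is blocked. Those with $|y|<1$ are blocked by that particle or by the last two guards, and those with $|y|>h$ by the first four. By compactness, this persists under small displacements. With positive probability, seven such particles are the first arrivals in their neighborhood. ∎

### C. Electrical conductivity

**Theorem 2.** *Let $\delta\geqslant\delta_*$. The following bounds hold with probability tending to 1 as $L\to\infty$.*

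*(a) For $S>0$, both $\sigma_x$ and $\sigma_y$ exceed a positive constant, already at some coverage below $\varphi_{\rm j}$.*

*(b) For $S=1$ and all sufficiently large $\varepsilon$, the jammed packing satisfies*

$$
c\,\varepsilon^2\leqslant\frac{\sigma_x}{\sigma_{\rm s}}\leqslant C\varepsilon^2,\qquad c\leqslant\frac{\sigma_y}{\sigma_{\rm s}}\leqslant C, \tag{6}
$$

*where $c$ and $C$ depend only on $\delta$.*

*Proof.* Suppose that the sites of the ring construction have spacings $n_x$ and $n_y$, that each ring has a bounded number of particles, and that its contacts have conductances at least $g$. By (P2), there are $cL/n_y$ disjoint crossings along $x$. Together they use at most $CL^2/(n_xn_y)$ sites. Each gives a path of particles, and each contact is used by a bounded number of these paths.

A unit current divided equally among the paths dissipates at most $Cn_y/(n_xg)$. Thomson's principle, applied in both directions, gives

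$$
\sigma_x\geqslant cg\,n_x/n_y,\qquad\sigma_y\geqslant cg\,n_y/n_x. \tag{7}
$$

(a) The contacts of the rings in Theorem 1(b) have $D\geqslant\delta-\delta'>0$, so Eq. (7) applies.

(b) Compress the $x$ axis by the factor $\varepsilon$, and rescale time to restore the unit arrival rate. Acceptances and vertical gaps are unchanged. As $\varepsilon\to\infty$, the cores tend to aligned unit squares.

The proofs above and in the Appendices apply to these squares, with diameter $l=\sqrt2$ and $\delta_*=1$. Run the construction of Theorem 1(b) with rings formed by links. Together with (P1), it gives a finite time $t$ at which the packing of squares has such a ring with probability tending to 1 as $n\to\infty$.

At this fixed $t$, the factorial bound of Sec. II replaces $H_n$ and holds uniformly in the shape. Fix a large $n$. Then fix $\eta>0$ so small that, with high probability, the squares contain a ring whose consecutive particles are linked over intervals of length at least $\eta$.

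Only finitely many arrivals matter, and almost surely no two of the squares are tangent. For large $\varepsilon$, the compressed discorectangles therefore have the same acceptances, and the ring persists with intervals of length $\eta/2$. Thus (P2) applies uniformly for all large $\varepsilon$. In the original units, $n_x=\varepsilon n$, $n_y=n$, and $g\geqslant\sigma_{\rm s}\eta\varepsilon/(2\delta)$. Later deposition cannot lower the conductance, so Eq. (7) gives the lower bounds.

For the upper bounds, give each core a potential linear in the relevant coordinate of its center, truncated near the electrodes. An area count in the compressed plane shows that there are at most $CL^2/\varepsilon$ contacts. Each has $g\leqslant C\sigma_{\rm s}\varepsilon$. The potential difference across a contact is at most $C\varepsilon/L$ for the $x$ direction and $C/L$ for the $y$ direction. Dirichlet's principle gives the upper bounds. ∎

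Equation (6) turns the inequality $\sigma_x>\sigma_y$ observed in Ref. [4] into a scaling law at jamming.

## IV. Conclusion

For any nonzero alignment, a shell of $1/S$ particle widths connects a jammed RSA packing completely, whatever the particle length. The same shell gives percolation and conduction in both directions before jamming. For $S=1$ and $\varepsilon\geqslant4$, complete connectivity begins at exactly one particle width. For long, completely aligned particles, $\sigma_x/\sigma_y$ is of order $\varepsilon^2$.

The bound (3) is an upper estimate and does not replace the numerical thresholds at moderate $\varepsilon$. Nothing is claimed about critical exponents. The argument needs one direction that the particle axes avoid, so it leaves open whether the critical shell thickness stays bounded in $\varepsilon$ at $S=0$.

## Appendix A: Local control of the jammed state

The use of a local saturation time follows the approach of Schreiber, Penrose, and Yukich [14] for translates of a convex body. A proof that allows rotations is given here.

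Let $U$ be a bounded region and $U^+$ its $l$-neighborhood. A *history* is a set of nonoverlapping arrivals centered in $U^+$, such that an arrival centered in $U$ belongs to it exactly when it overlaps no earlier member. The accepted arrivals in $U^+$ form a history, whatever happens outside. Let $T(U)$ be the supremum, over all histories, of the arrival times of members centered in $U$. It depends only on the arrivals in $U^+$.

**Lemma 3.** *Almost surely, $T(U)<\infty$.*

*Proof.* By the Mecke formula, almost surely every finite set $G$ of arrivals is of one of two kinds. The positions in $U$ that overlap no member of $G$ either have measure zero and receive no arrival, or receive arrivals at arbitrarily late times.

Put $t_0=0$. Only finitely many sets $G$ can be formed from the arrivals in $U^+$ up to time $t_j$. Choose $t_{j+1}$ so that each such set of the second kind has an arrival in its free positions during $(t_j,t_{j+1}]$.

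A history then either has no member in $U$ after $t_j$, or gains a member during $(t_j,t_{j+1}]$, namely that arrival or one that blocks it. The number of members is bounded by an area count, so the first alternative holds after a bounded number of steps. ∎

Call an arrival *unopposed* if it overlaps no earlier arrival. Such an arrival is accepted. A cell of side $1/8$ contains the center of one with positive probability, independently for cells more than $2l$ apart. A rectangle of width $1/8$ and height $h$ therefore contains no such center with probability at most $Ce^{-ch}$. Each core contains a disk of unit diameter about its center. A union bound now gives the estimate on vertical segments used in Proposition 2.

Tile the plane with square blocks of side $b\geqslant100l^2$. For a block $u$, let $u'$ and $u''$ be the concentric squares of sides $3b$ and $5b$. Call $u$ *good* if:

* **(G1)** $T(u'')\leqslant T$;
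* **(G2)** at most $M$ arrivals are centered in $u''$ up to time $T$;
* **(G3)** every rectangle in $u''$ of width $1/4$ and height $b/(100l)$ contains the center of an unopposed arrival.

In block units, goodness has a fixed range of dependence. Choose $b$, then $T$, then $M$ so large that (P1) applies to the blocks that are good together with their eight neighbors.

Let $H_n$ be the following event. In $Q_{4n}$, all clusters of bad blocks have diameter at most $\ln^2n$, and there is no sequence of $k=\lceil n/\ln^3n\rceil$ arrivals with increasing times at most $T$ and steps at most $2\ln^2n$. The expected number of such sequences is at most $Cn^2(CT\ln^4n)^k/k!$. Together with (P1), this gives $\Pr(H_n)\to1$.

Suppose that a change of the arrivals outside $Q_{5n}$ alters the fate of an arrival in $Q_{3n}$. That arrival overlaps an earlier one whose fate is also altered. Tracing back gives a chain that leaves $Q_{4n}$. Each member is accepted in one of the two processes, so by (G1) the members in good blocks have times at most $T$. For large $n$, these members contradict $H_n$. This is the locality used in Theorem 1(b).

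## Appendix B: Construction of a trap

Put $\rho=20lb$. Suppose that a drop starts as in Proposition 1 and passes the ledges $\lambda_0,\dots,\lambda_i$. Suppose that $\lambda_i$ drains, and that its particle $A$ is centered at a point $z$ of a good block $u$, with $|z|\geqslant3\rho$.

Resample the arrivals in $u''\times(0,T]$ as follows. Keep each with probability $1/2$, and add an independent Poisson process of half the original rate. For a fixed block, this operation preserves the law of the arrivals.

**Lemma 4.** *With conditional probability at least $c>0$, the resampled packing has three properties:*

1. *It differs from $\mathcal P$ only in particles centered in $u'$.*
2. *The new drop visits only the particles carrying $\lambda_0,\dots,\lambda_i$ and particles within $\rho$ of $z$.*
3. *The new drop stops within $\rho$ of $z$.*

*Proof.* Let $a$ be the abscissa of the draining end of $\lambda_i$, and put

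$$
\mathcal K=\{B\in\mathcal P:\ B\geqslant A\}.
$$

This set contains all the particles visited so far. It also contains everything above each of its members, so it is linked and its members have the same ledges as in $\mathcal P$. By Lemma 1, none of them lies below $A$.

*Step 1: a roof.* By (G3), choose unopposed particles with center abscissae within $1/8$ of $a+j/2$, for $|j|\leqslant\lceil4l\rceil$. Take the one with $j=0$ at least $l$ higher than $A$, and each further one at least $l$ higher than its inner neighbor. Consecutive projections overlap, so all these particles belong to $\mathcal K$. They form a roof over $[a-2l,a+2l]$, with centers at most $0.12b$ above $z$.

*Step 2: a cup.* Place a horizontal particle $F$ at $(a,\,y_A-16l^2)$. Take two vertical strips, each as wide as a horizontal particle, with inner edges at $a\pm s$, where $1/8<s<1/4$. By (G2), $s$ can be chosen so that all four edges are at least a fixed positive distance from the abscissae of the ends of all cores centered in $u''$.

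In each strip, raise a horizontal particle from contact with $F$ until it first touches $\mathcal K$. This happens no later than at the roof. By Eq. (4), the members of $\mathcal K$ that meet the strip have centers no lower than $y_A-12l^2$. The distance traveled is therefore at least $4l^2-l/2-3/2\geqslant2$.

Any number that is at least 2 equals $p-1$ plus a sum of $p+1$ terms in $[1/4,3/4]$, for some integer $p$. Each strip can therefore be filled with a column of $p$ horizontal particles, running from $F$ to $\mathcal K$ with all vertical clearances in $[1/4,3/4]$.

The *cup* consists of $F$ and the two columns. Let $\mathcal K'$ be its union with $\mathcal K$. Then $\mathcal K'$ is a linked packing. No particle of the cup lies above a member of $\mathcal K$, so $\lambda_0,\dots,\lambda_i$ are still successive ledges in $\mathcal K'$. The successor $\lambda_*$ of $\lambda_i$ lies on $F$ between two links, and so does not drain.

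By the choice of $s$, the relevant projections either overlap or are separated by a fixed margin. The clearances are then uniformly continuous in the positions of the particles. All these properties thus persist when the centers and angles of the cup particles vary within windows of a fixed size.

*Step 3: realization by RSA.* Call a particle of $\mathcal P$ *removed* if it overlaps the cup, and *surviving* otherwise. All members of $\mathcal K$ survive. Require that the resampling add exactly one arrival in each window and nothing else, and that it keep exactly the surviving particles. By (G2), and because the cup has a bounded number of particles, this has conditional probability at least $c$.

The new jammed packing $\tilde{\mathcal P}$ consists of the survivors, the cup, and possibly some arrivals later than $T$ that overlap removed particles. To see this, check the acceptance rule:

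* A formerly rejected arrival that overlaps no removed particle is still blocked by an earlier survivor.
* An old arrival that overlaps a removed particle is centered in $u'$. It has either been deleted or comes after $T$.
* By (G1), survivors that come after $T$ are centered outside $u''$. They cannot be blocked by an arrival in $u'$.

This proves property 1, and shows that $\mathcal K'\subset\tilde{\mathcal P}$.

*Step 4: the new drop.* Newly accepted particles may deflect the drop. However, its curve is open for $\tilde{\mathcal P}$, and hence for $\mathcal K'$. Follow its floor *in $\mathcal K'$*. By Eq. (4), these floors are at bounded depth along any bounded part of the curve. By (5), each of them leads by successors to $\lambda_*$, so the floor never ceases to exist.

The floor does not change while the drop falls. When the drop leaves a particle of $\mathcal K'$, the floor moves to its successor. A move to a predecessor can thus occur only while the drop rolls on a particle $E\notin\mathcal K'$. There are two cases.

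* The floor lies on $\mathcal K$. Then $E\notin\mathcal P$, since otherwise $E$ would belong to $\mathcal K$. Thus $E$ is newly accepted.
* The floor lies on the cup. Then $E$ passes between the cup and the roof.

In both cases $E$ is centered in $u'$. By Eq. (4), the floor below it is within $\rho$ of $z$.

Consider the set consisting of $\lambda_0,\dots,\lambda_i,\lambda_*$ and all floors visited so far. It is closed under taking successors at the start, and each move preserves this property. It can therefore gain members only through moves to predecessors, and all such members are within $\rho$ of $z$. This proves property 2.

Only finitely many particles are thus available to the drop, so it stops. Farther than $\rho$ from $z$, it can be only on one of the unchanged ledges $\lambda_0,\dots,\lambda_i$, all of which drain. This proves property 3. ∎

## Appendix C: Proof of Proposition 1

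The square $[0,1/2]^2$ contains at most one center. Fix one of the two ends of that particle, and start the drop on the ledge containing this end, if there is one.

Mark particles along the drop as follows. Let $r_0$ be the norm of the starting center. The $k$th mark is the first particle after the previous mark whose center lies in a good block and has norm at least $r_{k-1}+3\rho$. Let $r_k$ be the largest norm of the centers visited up to and including this mark. Let $N$ be the total number of marks, with $N=0$ if there is no drop.

Suppose that $N\geqslant k+1$ and that the $k$th mark is centered at $z\in u$. Apply Lemma 4. The drop up to mark $k-1$ stays more than $2\rho$ from $z$, so the first $k-1$ marks are unchanged.

A particle of the new drop that is farther than $\rho$ from $z$ was visited by the old drop before its $k$th mark. The goodness of its block is unchanged, so it cannot become a further mark. There is at most one mark within $\rho$ of $z$, because the norms of successive marks differ by at least $3\rho$. The new value of $N$ is therefore $k-1$ or $k$.

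Since the resampling preserves the law,

$$
c\,\Pr(N\geqslant k+1,\ \text{mark }k\text{ lies in }u)\leqslant\Pr(k-1\leqslant N\leqslant k,\ \text{the drop stops within }\rho\text{ of }u).
$$

Each outcome is counted on the right for a bounded number of blocks $u$. Summing over $u$, with $q_k=\Pr(N\geqslant k)$, gives $q_{k+1}\leqslant C(q_{k-1}-q_{k+1})$. Hence

$$
q_k\leqslant Ce^{-ck}. \tag{C1}
$$

Finally, suppose that the drop leaves $Q_n$ and that $N\leqslant\sqrt n$. Consider the numbers $r_0,\dots,r_N,n$, each truncated at $n$. Two consecutive ones differ by at least $\sqrt n-1$. Between the corresponding marks, or after the last one, the curve crosses an annulus in $Q_n$ of width at least $\sqrt n-5\rho$. During this crossing, the particle last visited is never centered in a good block.

By (G3), whenever the curve is in a good block, the particle last visited is centered in that block or a neighboring one. The crossing therefore meets only blocks that are bad or adjacent to a bad block. By (P1), this has probability at most $Cn^2e^{-c\sqrt n}$. Together with Eq. (C1), this proves Proposition 1. ∎
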